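\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\REV}{\mathcal{REV}}

\title{A Short Proof of Convergence for Walrasian Dynamics\\ in Multi-unit Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Identical units of a good are sold at a common price to buyers with budgets, who
take turns revising their bids. Br\^anzei and Filos-Ratsikas proved that, under
every envy-free pricing mechanism, best responses lead from the truthful bids to
a pure Nash equilibrium in which no buyer has lost utility and at most one has
lost units. From other initial bids, best responses can cycle.

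We give a short proof of the whole theorem. Convergence follows from one chain of
inequalities for the indirect utility of the buyer who moves, and the cycle comes
from the mechanism that uses one buyer's bid as the price. The argument extends
to arbitrary improving moves, and the known bounds on welfare and revenue follow
from it in a few lines.
\end{abstract}

\section{Introduction}

A posted price is among the simplest ways to share out a scarce good: everyone
faces the same terms and buys what suits them. When the good comes in indivisible
units and the buyers have budgets, there may be no price at which demand equals
supply. The seller can still let every buyer have a favorite bundle, provided
that some units may go unsold. Such outcomes are called (Walrasian) envy-free
pricings \cite{GHK05}.

A seller who does not know the valuations has to compute the price from bids, and
the buyers then have reason to adjust their bids in response to one another.
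Br\^anzei and Filos-Ratsikas \cite{BF17} showed that this process comes to rest
if it begins with honest bids, however the seller chooses among the envy-free
pricings. The purpose of this note is to give a simpler proof of that fact.

\subsection{Our Results}

We prove the main theorem of \cite{BF17} (Theorem~1.1 there), in the same model
and with no added assumptions.

\begin{theorem}[Convergence; Br\^anzei and Filos-Ratsikas]\label{thm:main}
Under every envy-free pricing mechanism, and for every order of moves, best
responses lead from truth-telling to a pure Nash equilibrium in finitely many
steps. Between the first outcome and the last,
\begin{itemize}
\item no buyer loses utility, and
\item no buyer other than the last deviator loses units.
\end{itemize}
From a non-truthful profile, best responses can cycle.
\end{theorem}

Like the original proof, ours shows that each step lowers the price. The proof in
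\cite{BF17} maintains a description of three sets of buyers, those bidding above,
at and below the price. It distinguishes three cases for the set containing the
deviator, and in each case re-establishes the description of all three sets.

We dispense with the sets and the cases. Call a buyer's \emph{indirect utility}
the most she could gain by buying freely at the current price. The buyer about to
move already obtains her indirect utility: either she has never lied, or the
price has since dropped below both her lie and her true value. So she can profit
only by lowering the price. The same identity gives both comparisons in the
theorem.

For the cycle, \cite{BF17} prescribes prices at four particular profiles and a
prohibitive price at all others. We simply let the price be the second buyer's
bid. In particular, cycles occur even when the price is monotone in the bids.

We also observe that the deviations need only be improving, rather than optimal
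(Corollary~\ref{cor:better}), and we rederive the welfare and revenue bounds of
\cite{BF17} for the equilibrium reached (Theorem~\ref{thm:objectives}). No
outside result is used in any proof.

\subsection{Related work}

Envy-free pricing was studied by Guruswami et al.\ \cite{GHK05} and, for
multi-unit markets with budgets, by Br\^anzei, Filos-Ratsikas, Miltersen and Zeng
\cite{BFMZ17}. Best responses in other auctions were analyzed by Nisan et al.\
\cite{NSVZ11} and by Chen and Deng \cite{CD11}. The latter prove convergence in
matching markets, for the maximum competitive equilibrium mechanism and a
particular choice of best responses.

The closest work is \cite{BF17}, whose proof of Theorem~\ref{thm:main} is the
only one we have seen.\footnote{Theorem numbers refer to the arXiv version. The
paper also appeared at AAAI 2019.} Several of our ingredients come from it: the
falling price, the remarks that a deviator bids at least the new price and cannot
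move twice in a row, the four-step pattern of the cycle, and the estimates for
welfare and revenue. Indirect utility is a textbook notion of consumer theory,
and the improvement paths of Corollary~\ref{cor:better} are those of Monderer and
Shapley \cite{MS96}. Our contribution is the argument that removes the case
analysis, together with the simpler cycling mechanism.

\section{Model and Preliminaries}

There are $m$ identical units and $n$ buyers. Buyer $i$ has a private value
$v_i\ge 0$ per unit and a public budget $B_i>0$. At a unit price $p$, the largest
bundle she can afford has size
\[
c_i(p)=\max\{k\in\{0,\dots,m\} : kp\le B_i\}.
\]

\noindent\textbf{Discrete Domain:} As in \cite{BF17}, valuations and budgets are
multiples of some $\epsilon>0$, and prices are non-negative multiples of some
$\delta>0$. Only the price grid matters for convergence.

\medskip
\noindent\textbf{Mechanisms:} A \emph{mechanism} maps each profile
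$\vec s=(s_1,\dots,s_n)$ of reported values to a price $p$ and an allocation
$\vec x$, with $x_i\in\{0,\dots,c_i(p)\}$ and $\sum_i x_i\le m$, that is
\emph{envy-free} for the reports:
\begin{equation}\label{eq:ef}
x_i=c_i(p)\ \text{ if } s_i>p, \qquad\qquad x_i=0\ \text{ if } s_i<p.
\end{equation}

\noindent\textbf{Utilities:} Buyer $i$ has utility $u_i=(v_i-p)\,x_i$. Her
\emph{indirect utility} is
\[
U_i(p)=\max\{v_i-p,\,0\}\cdot c_i(p).
\]
Both factors are non-negative and non-increasing in $p$, hence so is $U_i$.
Clearly $u_i\le U_i(p)$ in every outcome, and \eqref{eq:ef} gives
\begin{equation}\label{eq:opt}
u_i=U_i(p)\qquad\text{whenever } s_i=v_i \text{ or } \min\{s_i,v_i\}>p.
\end{equation}

\noindent\textbf{Incentives:} In a step of the \emph{best response dynamic}, some
buyer who can strictly raise her utility by changing her report, the
\emph{deviator}, switches to a report that maximizes it. Such a report exists
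because $u_i$ takes finitely many values: either $x_i=0$, or $p$ is a grid point
in $[0,B_i]$. The dynamic therefore stops exactly at the \emph{pure Nash
equilibria}, the profiles at which nobody can gain. A buyer who has just best
responded cannot gain, so nobody deviates twice in a row.

\section{Dynamics}

A superscript $t$ refers to the state after $t$ steps.
Theorems~\ref{thm:convergence} and~\ref{thm:cycle} together make up
Theorem~\ref{thm:main}.

\begin{theorem}[Convergence]\label{thm:convergence}
For every mechanism, every run of the best response dynamic from
$\vec s^0=\vec v$ reaches a pure Nash equilibrium after $T\le p^0/\delta$ steps.
Moreover, $u_i^T\ge u_i^0$ for every buyer $i$, and $x_i^T\ge x_i^0$ for every
buyer $i$ other than the last deviator.
\end{theorem}

\begin{proof}
We show by induction that \emph{each step strictly lowers the price and leaves
its deviator with positive utility}. Suppose this is true of the first $t\ge0$
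steps. Then
\begin{equation}\label{eq:key}
u_i^t=U_i(p^t)\qquad\text{for every buyer $i$ who did not deviate in step $t$.}
\end{equation}
Indeed, if $i$ has never deviated, then $s_i^t=v_i$. Otherwise she last deviated
in a step $r<t$ and obtained positive utility there, so
$\min\{s_i^t,v_i\}=\min\{s_i^r,v_i\}\ge p^r>p^t$. Either way \eqref{eq:opt}
applies.

If there is a step $t+1$, its deviator $i$ did not deviate in step $t$, and so
\[
U_i(p^{t+1})\ \ge\ u_i^{t+1}\ >\ u_i^t\ =\ U_i(p^t)\ \ge\ 0 .
\]
Thus $u_i^{t+1}>0$, and $p^{t+1}<p^t$ because $U_i$ is non-increasing. This
completes the induction. Since the price drops by at least $\delta$ in each step,
the dynamic stops after $T\le p^0/\delta$ steps.

No utility ever falls: in step $t$ the deviator gains, and every other buyer has
$u_i^t=U_i(p^t)\ge U_i(p^{t-1})\ge u_i^{t-1}$ by \eqref{eq:key}. Finally, suppose
that $T\ge1$, that $i$ is not the last deviator, and that $x_i^0>0$. Then
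$v_i\ge p^0>p^T$, so \eqref{eq:key} gives
\begin{equation}\label{eq:units}
x_i^T=c_i(p^T)\ge c_i(p^0)\ge x_i^0 .
\end{equation}
If $T=0$ or $x_i^0=0$, there is nothing to prove.
\end{proof}

The starting point cannot be arbitrary.

\begin{theorem}[Best-response cycles]\label{thm:cycle}
For some mechanism and market, the best response dynamic has a cycle.
\end{theorem}

\begin{proof}
Take two buyers, with integer reports and prices.\footnote{If reports off the
grid are allowed, answer them with a grid price above both reports. They then
yield utility $0$, and the four moves below remain best responses.} The mechanism
sets $p=s_2$. Buyer~1 receives $c_1(p)$ units if $s_1>p$ and none otherwise, and
buyer~2 receives as many of the remaining units as she can afford. This satisfies
\eqref{eq:ef}. Let $m=2$, $\vec v=(2,4)$ and $B_1=B_2=4$, and let the buyers move
alternately:
\[
\begin{array}{lccccccccc}
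\toprule
\vec s    & (1,1) &\to& (4,1) &\to& (4,3)  &\to& (1,3) &\to& (1,1)\\
\midrule
\vec x    & (0,2) &   & (2,0) &   & (1,1)  &   & (0,1) &   & (0,2)\\
(u_1,u_2) & (0,6) &   & (2,0) &   & (-1,1) &   & (0,1) &   & (0,6)\\
\bottomrule
\end{array}
\]
Each deviator strictly gains. Buyer~1 cannot affect the price, and her two moves
attain $U_1(1)=2$ and $U_1(3)=0$, so they are best responses. Against $s_1=4$,
buyer~2 gets no units if $s_2\le2$ and no profit if $s_2\ge4$, so $s_2=3$ is
best. Against $s_1=1$, she gets no units if $s_2=0$ and utility at most
$U_2(1)=6$ otherwise, so $s_2=1$ is best.
\end{proof}

On the other hand, the buyers need not respond optimally.

\begin{corollary}[Improvement paths]\label{cor:better}
For every mechanism, every sequence of strictly improving unilateral deviations
from truth-telling is finite. Between its ends no buyer loses utility, and only
the last deviator can lose units.
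\end{corollary}

\begin{proof}
A maximal block of consecutive deviations by one buyer is finite, as her utility
takes finitely many values. Treat each block as one step. The steps are then
strictly improving and nobody deviates twice in a row, which is all that the
proof of Theorem~\ref{thm:convergence} uses.
\end{proof}

\subsection{Social Welfare and Revenue}

Write $\SW=\sum_i v_ix_i$ for the social welfare, $\REV=\sum_i p\,x_i$ for the
revenue, and $B^*=\max_i B_i$. Let $\REV^*$ be the largest revenue of an
envy-free pricing for the true values. When it is positive, $\alpha=B^*/\REV^*$
is called the \emph{budget share}. The next statement contains Theorems~3.6
and~3.7 of \cite{BF17}.

\begin{theorem}[Welfare and revenue]\label{thm:objectives}
The equilibrium reached in Theorem~\ref{thm:convergence} satisfies
\[
\SW^T\ge \SW^0-B^* \qquad\text{and}\qquad \REV^T\ge \tfrac12\,(\REV^0-B^*).
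\]
In particular, if $\REV^0\ge\beta\cdot\REV^*$, then
$\REV^T\ge\frac12(\beta-\alpha)\cdot\REV^*$.
\end{theorem}

\begin{proof}
We may assume $T\ge1$. Let $\ell$ be the last deviator. Only she can lose units,
and $u_\ell^T\ge u_\ell^0$, so
\[
\SW^0-\SW^T\le v_\ell\,(x_\ell^0-x_\ell^T)\le p^0x_\ell^0-p^Tx_\ell^T\le B^*.
\]
Now let $i\ne\ell$ have $x_i^0>0$. By \eqref{eq:units}, $x_i^T=c_i(p^T)\ge1$.
Also $x_i^T<m$, since $\ell$ has positive utility and thus holds a unit. Hence
$i$ cannot afford one more unit, and
\[
2p^Tx_i^T\ge p^T(x_i^T+1)>B_i\ge p^0x_i^0.
\]
Summing over these buyers gives $2\,\REV^T\ge\REV^0-p^0x_\ell^0\ge\REV^0-B^*$.
\end{proof}

\section{Discussion}

The proof uses linearity of the valuations to ensure that a profitable lie
induces the buyer's true demand at every lower price. It would be interesting to
identify other valuation classes and bidding languages with this property. Our
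argument relies on the truthful start, and does not settle the conjecture of
\cite{BF17} that the \textsc{All-or-Nothing} mechanism converges from every
profile for any number of buyers.

\begin{thebibliography}{BFMZ17}

\bibitem[BF17]{BF17}
S.~Br\^anzei and A.~Filos-Ratsikas.
\newblock Walrasian dynamics in multi-unit markets.
\newblock arXiv:1712.08910, 2017. Conference version in {\em AAAI}, pages
1812--1819, 2019.

\bibitem[BFMZ17]{BFMZ17}
S.~Br\^anzei, A.~Filos-Ratsikas, P.~B. Miltersen, and Y.~Zeng.
\newblock Walrasian pricing in multi-unit auctions.
\newblock In {\em MFCS}, pages 80:1--80:14, 2017.

\bibitem[CD11]{CD11}
N.~Chen and X.~Deng.
\newblock On Nash dynamics of matching market equilibria.
\newblock arXiv:1103.4196, 2011.

\bibitem[GHK$^+$05]{GHK05}
V.~Guruswami, J.~Hartline, A.~Karlin, D.~Kempe, C.~Kenyon, and F.~McSherry.
\newblock On profit-maximizing envy-free pricing.
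\newblock In {\em SODA}, pages 1164--1173, 2005.

\bibitem[MS96]{MS96}
D.~Monderer and L.~S. Shapley.
\newblock Potential games.
\newblock {\em Games and Economic Behavior}, 14(1):124--143, 1996.

\bibitem[NSVZ11]{NSVZ11}
N.~Nisan, M.~Schapira, G.~Valiant, and A.~Zohar.
\newblock Best-response auctions.
\newblock In {\em EC}, pages 351--360, 2011.

\end{thebibliography}

\end{document}
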